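# A short proof that Nakajima's and Joyce's metrics on the Hilbert scheme coincide

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carron proved that, up to scaling, Nakajima's hyperkähler metric on the Hilbert scheme of $n$ points in $\mathbb C^2$ is Joyce's Ricci-flat QALE metric. We give a short proof that compares Kähler potentials instead of metrics. Both potentials approach the Euclidean potential on average over large balls. For Nakajima's metric this is an elementary inequality for triangular matrices. The mean value inequality for subharmonic functions then forces the potentials to agree.

## 1. Introduction

### 1.1 The two metrics

Fix $n\ge2$ and put $m=2n-2$. Let
$$V=\Big\{q\in(\mathbb C^2)^n:\sum q_i=0\Big\}\cong\mathbb C^m,\qquad \delta(q)=\min_{i\ne j}|q_i-q_j|,\qquad D=\{\delta=0\}.$$
The Euclidean metric $g_0$ has Kähler form $\omega_0=dd^c|q|^2$, where $dd^c=\frac i2\partial\bar\partial$. Since $D$ is a finite union of subspaces of real codimension $4$,
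$$\int_{|q|\le R}\delta^{-p}=C_pR^{2m-p}<\infty\qquad(0<p<4).\tag{1}$$

Let $X=\mathrm{Hilb}^n_0(\mathbb C^2)$, and let $\pi:X\to V/S_n$ be the Hilbert–Chow resolution. Its exceptional set $E$ is an irreducible hypersurface containing compact curves, and $X\setminus E=(V\setminus D)/S_n$ [Be, §6]. We identify functions and tensors on $X\setminus E$ with $S_n$-invariant ones on $V\setminus D$. The norm $|q|$ defines a continuous proper function $\rho$ on $X$.

**Nakajima's metric** [N, Chapters 1 and 3]. Consider triples $z=(A,B,x)$, where $A,B$ are traceless complex $n\times n$ matrices and $x\in\mathbb C^n$. We use the standard Hermitian product, linear in its first argument. The group $GL_n(\mathbb C)$ acts by $h\cdot z=(hAh^{-1},hBh^{-1},hx)$. For $\xi\in\mathfrak{gl}_n(\mathbb C)$,
$$\langle\xi\cdot z,z\rangle=\operatorname{tr}(\xi\,\mu(z)),\qquad\text{where }\ \mu(z)=[A,A^*]+[B,B^*]+xx^*.\tag{2}$$

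The complex manifold $X$ is the quotient of the set of triples with $[A,B]=0$ and $x$ cyclic by the free action of $GL_n(\mathbb C)$. The map $\pi$ is the joint spectrum of $(A,B)$. For each $t>0$ we also have
$$X=L_t/U(n),\qquad L_t=\{z:[A,B]=0,\ \mu(z)=t\,\mathrm{Id}\}.$$
(We omit the fourth ADHM variable, which vanishes on these level sets.) Nakajima's metric $g_t$ is the quotient metric, and it is hyperkähler. Its Kähler form $\omega_t$ and its holomorphic symplectic form are the reductions of $dd^c|z|^2$ and $\operatorname{tr}(dA\wedge dB)$.

The dilations $\sigma_\tau[A,B,x]=[\tau A,\tau B,x]$ define a holomorphic $\mathbb C^*$-action on $X$. Since $L_t=\sqrt t\,L_1$, the metrics $g_t$ differ only by scaling:
$$g_t=t\,\sigma_{1/\sqrt t}^*\,g_1.\tag{3}$$

**Joyce's metric** [J1, J2]. Let $\mathfrak p$ be a partition of $\{1,\dots,n\}$ into blocks of sizes $n_l$. Let $S_{\mathfrak p}\subset S_n$ be the subgroup preserving each block, and let $V_{\mathfrak p}\subset V$ be its fixed space. Then
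$$X_{\mathfrak p}=V_{\mathfrak p}\times\prod_l\mathrm{Hilb}_0^{n_l}(\mathbb C^2)$$
is a resolution of $V/S_{\mathfrak p}$. Let $\delta_{\mathfrak p}$ be the minimum of $|q_i-q_j|$ over $i,j$ in different blocks. Where $\delta_{\mathfrak p}>0$, taking the union of the clusters gives a local biholomorphism $\psi_{\mathfrak p}$ from $X_{\mathfrak p}$ to $X$. It covers $V/S_{\mathfrak p}\to V/S_n$ and maps fibres bijectively onto fibres.

A Kähler metric $g$ on $X$ is *QALE* if, for each $\mathfrak p$, the tensor $\psi_{\mathfrak p}^*g-g_{\mathfrak p}$ and all its derivatives decay at the rates in [J1, Definition 2.1]. Here $g_{\mathfrak p}$ is the product of the Euclidean metric on $V_{\mathfrak p}$ and some Kähler metric on the other factor. At order zero the rate is $O((1+\delta)^{-2}\delta_{\mathfrak p}^{-2})$. For the partition into singletons, this says $g-g_0=O(\delta^{-4})$. We need only two weaker conditions:

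* **(Q1)** $|g-g_0|_{g_0}\le C\delta^{-3}$ where $\delta$ is large.
* **(Q2)** For each $\mathfrak p$, $\ |\psi_{\mathfrak p}^*g-g_{\mathfrak p}|_{g_{\mathfrak p}}\to0$ as $\delta_{\mathfrak p}\to\infty$.

For the partition with one block, we set $\delta_{\mathfrak p}=\infty$ and $g_{\mathfrak p}=g$.

Joyce's metric is the Ricci-flat QALE Kähler metric in a given Kähler class, provided by [J1, Theorem 3.3] and [J2, Theorem 9.3.3].

**Theorem.** *Let $g$ be a Ricci-flat Kähler metric on $X$ satisfying (Q1) and (Q2). Then $g=g_t$ for some $t>0$. In particular, Joyce's and Nakajima's metrics on $\mathrm{Hilb}^n_0(\mathbb C^2)$ coincide up to scaling, for every $n\ge 2$.*

### 1.2 Earlier work and what is new

The coincidence of the two metrics is due to Carron [C]. His proof has three stages.

1. An induction on $n$ shows that Nakajima's metric is asymptotic to a product in every cluster region. This requires approximate solutions of the moment map equations, their correction by a flow, and derivative estimates for the correction.
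2. A second induction, starting from Kronheimer's classification for $n=2$, matches the two metrics at infinity.
3. A $\partial\bar\partial$-lemma at a critical weight is derived from the circle action, a hyperkähler rotation and Green's function estimates on $X$. The maximum principle then applies.

A second approach, due to Melrose and developed for quiver varieties by Dimakis and Rochon [DR], uses iterated blow-ups of manifolds with corners. It gives a full asymptotic expansion, which we do not attempt. Kotani [K1, K2] proves uniqueness theorems by twistor theory and Poisson deformations. They apply to QALE metrics under an additional algebraicity assumption. The related uniqueness theorems of Conlon–Hein [CH] and Chiu–Székelyhidi [CS] concern cones with smooth link and $\partial\bar\partial$-exact metrics respectively, so they do not cover $X$ for $n\ge3$.

What is new here is the proof. The whole asymptotic analysis of Nakajima's metric is replaced by one inequality for its Kähler potential $\varphi$:
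$$0\le |q|^2-\varphi(q)\le n^4/\delta(q).$$
This suffices because our uniqueness criterion (Proposition 1) needs the potentials to be close only on average, and does not need the metrics to be uniformly equivalent. The proof uses no induction on $n$, no implicit function theorem and no weighted analysis on $X$. It also does not use Joyce's uniqueness theorem, or the fact that his metric is hyperkähler or circle-invariant.

Several ingredients are classical. The formula for the potential of a quotient goes back to [HKLR] and [BG], and the convexity used with it to [KN]. Solving $dd^cv=\theta$ through its trace is the method of Lelong and of Mok–Siu–Yau [MSY]. Using subharmonicity for each of the two metrics in turn is also the last step of [C]. A different use of mean values for Monge–Ampère rigidity appears in [LLZ].

### 1.3 Standard results used

* **(T1) Mean value inequality** [LS, Theorem 2.1]. On a complete Riemannian manifold with $\mathrm{Ric}\ge0$, a nonnegative subharmonic function $f$ satisfies
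$$\sup_{\mathbb B(o,R/2)}f\le \frac{C}{\operatorname{vol}\mathbb B(o,R)}\int_{\mathbb B(o,R)}f,$$
where $C$ depends only on the dimension.
* **(T2) Extension in codimension two** [H]. A closed positive $(1,1)$-form defined outside an analytic set of complex codimension at least $2$ has locally integrable coefficients across that set, and defines a closed current.
* **(T3) Extension across a hypersurface** [De, I.5.24 and III.2.14]. A plurisubharmonic function defined outside a hypersurface, and locally bounded above near it, extends plurisubharmonically. A closed positive $(1,1)$-current supported on an irreducible hypersurface $E$ equals $\kappa[E]$ for a constant $\kappa\ge0$.

## 2. A uniqueness criterion

Fix $o\in X$, and write $\mathbb B_g(R)$ for the $g$-ball of radius $R$ about $o$. Call a Ricci-flat Kähler metric $g$ on $X$, with Kähler form $\omega$, **admissible** if it has the following three properties.

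* **(a)** $\omega^m=\omega_0^m$ on $X\setminus E$.
* **(b)** For some $C$ and all large $R$, we have $\mathbb B_g(R)\subset\{\rho\le CR\}$ and $\operatorname{vol}\mathbb B_g(R)\ge R^{2m}/C$.
* **(c)** $\omega=dd^c(|q|^2+v)$ on $V\setminus D$, where $v$ is smooth, $S_n$-invariant, bounded above on bounded sets, and
$$\int_{|q|\le R}|v|=o(R^{2m}).$$

Since $\rho$ is proper, (b) implies that $g$ is complete.

Near a point of $E$, subtract a smooth local potential of $\omega$ from $|q|^2+v$. The difference is pluriharmonic off $E$ and locally bounded above. By (T3),
$$dd^c(|q|^2+v)=\omega+\kappa[E]\quad\text{as currents on }X,\tag{4}$$
for a constant $\kappa\ge0$. The form $\omega$ is not exact, because $X$ contains compact curves. Hence $\kappa$ is positive and is determined by the class of $\omega$. We call it the **residue** of $g$.

**Proposition 1.** *Two admissible metrics $g,g'$ with the same residue are equal.*

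*Proof.* Put $u=v'-v$. By (4), $dd^cu=\omega'-\omega$ as currents on all of $X$, so $u$ extends smoothly across $E$. By (a), the eigenvalues of $\omega'$ relative to $\omega$ have product $1$. Their sum is therefore at least $m$, and
$$\operatorname{tr}_\omega dd^cu=\operatorname{tr}_\omega\omega'-m\ge0.$$
Thus $u_+=\max(u,0)$ is subharmonic for $g$. By (T1) and (a)–(c),
$$\sup_{\mathbb B_g(R/2)}u_+\le\frac{C'}{R^{2m}}\int_{|q|\le CR}\big(|v|+|v'|\big)\longrightarrow0\qquad(R\to\infty).$$
So $u\le0$. Exchanging $g$ and $g'$ gives $u\ge0$. ∎

## 3. Nakajima's metric

**Proposition 2.** *The metric $g_1$ is admissible.*

*Proof.* Let $z=(A,B,x)\in L_1$. The trace of $\mu(z)=\mathrm{Id}$ gives $|x|^2=n$. Since $A$ and $B$ commute, a unitary change of basis makes both upper triangular. In any such basis put $c_{ij}=(A_{ij},B_{ij})\in\mathbb C^2$, so that the $c_{ii}$ are the joint eigenvalues. Taking $\xi=\operatorname{diag}(1,\dots,n)$ in (2) gives
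$$\sum_{i<j}(j-i)|c_{ij}|^2=\sum_i i\,(|x_i|^2-1)\le n^2.\tag{5}$$
Consequently
$$\rho^2\le|A|^2+|B|^2\le\rho^2+n^2\quad\text{on }L_1.\tag{6}$$

For $q\in V\setminus D$ write $q_i=(\alpha_i,\beta_i)$. The corresponding point of $X$ is represented by
$$z_0(q)=(A_0,B_0,x_0)=\big(\operatorname{diag}(\alpha_i),\ \operatorname{diag}(\beta_i),\ (1,\dots,1)^T\big),$$
which depends holomorphically on $q$.

**Property (a).** The holomorphic symplectic form $\Omega$ is the complex symplectic reduction of $\operatorname{tr}(dA\wedge dB)$, so we may compute it along $z_0$. This gives $\Omega=\sum d\alpha_i\wedge d\beta_i$, the holomorphic symplectic form of the flat space $V$. The volume form of a hyperkähler metric is a universal multiple of $(\Omega\wedge\bar\Omega)^{m/2}$. Hence $\omega_1^m=\omega_0^m$.

**Property (b).** The function $|z|$ descends to a $1$-Lipschitz function on $(X,g_1)$, and $\rho\le|z|$. This gives the inclusion in (b).

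The generator of the rotations $\sigma_{e^{i\theta}}$ is the projection of the vector field $(iA,iB,0)$ on $L_1$. By (6), its length is at most $\rho+n$. The generator of the real dilations has the same length, because the action is holomorphic.

If $r=\rho(p)\ge1$, the path $s\mapsto\sigma_s(p)$, for $1/r\le s\le1$, therefore has speed at most $(sr+n)/s\le(n+1)r$. It joins $p$ to the compact set $\{\rho\le1\}$. Thus $\{\rho\le R\}\subset\mathbb B_{g_1}((n+1)R+C)$, and (a) gives the volume bound.

**Property (c).** Locally on $V\setminus D$, choose a smooth $h(q)\in GL_n(\mathbb C)$ such that $z=h\cdot z_0\in L_1$. Set
$$\varphi=|z|^2-n-\log|\det h|^2.$$
The matrix $h$ is unique up to a unitary factor on the left, and permuting the $q_i$ changes $z_0$ by a permutation matrix. So $\varphi$ is a well-defined smooth $S_n$-invariant function on $V\setminus D$.

We have $dz=(dh\,h^{-1})\cdot z+h\cdot dz_0$. By (2),
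$$\langle dz,z\rangle=d\log\det h+\gamma,\qquad\text{where }\gamma=\langle h\cdot dz_0,z\rangle\text{ has type }(1,0).$$
Taking real parts gives $d\varphi=\gamma+\bar\gamma$, so $\gamma=\partial\varphi$. The form $\langle dz,z\rangle$ is the pullback of $\partial|z|^2$ from the space of triples. Applying $-\frac i2d$ to the displayed identity therefore gives $\omega_1=dd^c\varphi$.

By (1), property (c) for $v=\varphi-|q|^2$ now follows from
$$|q|^2-n^4/\delta\ \le\ \varphi\ \le\ |q|^2.\tag{7}$$

*Upper bound in (7).* Write $h^{-1}=Ue^H$, with $U$ unitary and $H$ Hermitian. The function $F(s)=|e^{sH}\cdot z|^2$ is a sum of real exponentials with nonnegative coefficients, so it is convex. By (2), $F'(0)=2\operatorname{tr}H=-\log|\det h|^2$. Hence
$$|q|^2+n=|z_0|^2=F(1)\ge F(0)+F'(0)=\varphi+n.$$

*Lower bound in (7).* By the QR decomposition we may take $h$ upper triangular. Write $h=P^{-1}T$, where $T$ is diagonal and $P$ is upper triangular with ones on the diagonal. Then $A$ and $B$ are upper triangular, and
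$$PA=A_0P,\qquad PB=B_0P,\qquad Px=Tx_0.$$
For $i<j$, the $(i,j)$ entries of the first two equations say
$$(q_i-q_j)P_{ij}=\sum_{k<j}P_{ik}\,c_{kj}.$$
By (5), $|c_{kj}|\le n$ for $k<j$, so $|P_{ij}|\le(n/\delta)\sum_{k<j}|P_{ik}|$. Thus the partial sum $\sum_{k\le j}|P_{ik}|$ equals $1$ at $j=i$, and grows by a factor of at most $1+n/\delta$ at each later step. The operator norm of $P$ therefore satisfies
$$\|P\|\le1+\sum_{i<j}|P_{ij}|\le\prod_i\sum_j|P_{ij}|\le(1+n/\delta)^{n^2/2}\le e^{n^3/(2\delta)}.$$
The diagonal entries of $T$ are the coordinates of $Px$. The arithmetic–geometric mean inequality and $|x|^2=n$ give
$$|\det h|^2=\prod_i|(Px)_i|^2\le\big(|Px|^2/n\big)^n\le\|P\|^{2n}\le e^{n^4/\delta}.$$
Since $|z|^2-n\ge|q|^2$ by (6), the lower bound follows. ∎

## 4. Joyce's metric

Let $g$ be as in the Theorem, with Kähler form $\omega$. By (T2), its lift to $V\setminus D$ is a closed current on $V$ with locally integrable coefficients. All norms and integrals on $V$ are Euclidean. Condition (Q2) is used only in the following lemma.

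**Lemma 3.** *There are $C,\varepsilon>0$ such that for every $q\in V$:*

1. *the integral of $|\omega|$ over the unit ball about $q$ is at most $C$;*
2. *along any path in $X$ that starts over $q$ and has $g$-length at most $\varepsilon$, the function $\rho$ changes by at most $1$.*

*Proof.* Otherwise there are points $q^k$ at which the statement fails for $C=k$ and $\varepsilon=1/k$. Pass to a subsequence along which each $|q_i^k-q_j^k|$ either stays bounded or tends to infinity. Boundedness is an equivalence relation on the indices, and so defines a partition $\mathfrak p$. Let $b^k$ be the orthogonal projection of $q^k$ to $V_{\mathfrak p}$. Then $\delta_{\mathfrak p}(b^k)\to\infty$, and $|q^k-b^k|\le r-2$ for some fixed $r$.

Let $K\subset X_{\mathfrak p}$ be the compact set lying over $\{|q|\le r\}$. For large $k$, the closed ball of radius $r$ about $b^k$ is disjoint from its images under permutations outside $S_{\mathfrak p}$. So translation by $b^k$, followed by $\psi_{\mathfrak p}$, identifies $K$ with the part of $X$ lying over this ball. By (Q2), for large $k$ the pullback of $g$ to $K$ lies between the fixed metrics $\frac12g_{\mathfrak p}$ and $2g_{\mathfrak p}$.

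The integrals of $|\omega|$ over these balls are thus finite and uniformly comparable with one another. Hence they are bounded.

Moreover, the projection $K\to V/S_{\mathfrak p}$ is uniformly continuous. So there is an $\varepsilon>0$, independent of large $k$, such that any path in $K$ of $g$-length at most $\varepsilon$ projects to a set of diameter at most $1$. A path of this length starting over $q^k$ cannot reach the boundary of $K$, and $\rho$ changes by at most $1$ along it. This contradicts the choice of $q^k$. ∎

**Proposition 4.** *The metric $g$ is admissible.*

*Proof.* **Property (a).** Since $g$ is Ricci-flat, $\log(\omega^m/\omega_0^m)$ is pluriharmonic on $V\setminus D$. Given $q\notin D$, choose $w\in V$ such that $w_i-w_j$ and $q_i-q_j$ are linearly independent for all $i\ne j$. This excludes only finitely many hyperplanes. The line $q+\mathbb Cw$ misses $D$, and $\delta\to\infty$ at infinity along it. On this line our function is harmonic, and it tends to $0$ by (Q1). So it vanishes at $q$.

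**Property (b).** Cut a path into pieces of length at most $\varepsilon$. Lemma 3 then gives $\rho\le\rho(o)+1+R/\varepsilon$ on $\mathbb B_g(R)$.

For the volume bound, fix $\eta>0$ so small that the open cone $\Gamma=\{\delta>\eta|q|\}$ is nonempty. By (Q1), $g\le4g_0$ on $\Gamma$ outside a bounded set. Following rays, we see that $\mathbb B_g(2R+C)$ contains the image of $\Gamma\cap\{|q|\le R\}$. By (a), the volume of this image is a positive constant times $R^{2m}$.

**Property (c).** Put $\theta=\omega-\omega_0$, a closed current on $V$. The integral of $|\theta|$ over the unit ball about $q$ is at most $C\delta(q)^{-3}$. This follows from (Q1) when $\delta(q)$ is large, and from Lemma 3 otherwise. Integrating over $|q|\le R+1$ and using (1), we get
$$\int_{|q|\le R}|\theta|\le CR^{2m-3}\qquad(R\ge1).\tag{8}$$

In orthonormal complex coordinates on $V$, write
$$\theta=\frac i2\sum\theta_{jl}\,d\zeta_j\wedge d\bar\zeta_l,\qquad f=\sum\theta_{jj},\qquad \Box=\sum\partial_j\bar\partial_j.$$
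Let $G=-c_m|q|^{2-2m}$ be the fundamental solution of the Euclidean Laplacian $\Box$, and define $v=G*f$.

The mean of $|G(\cdot-y)|$ over $\{|q|\le R\}$ is at most $C(R+|y|)^{2-2m}$. Split the $y$-integral into the ball $|y|\le R$ and dyadic shells. Then (8) gives, for $R\ge1$,
$$R^{-2m}\int_{|q|\le R}|G|*|f|\le C\sum_{k\ge0}(2^kR)^{2-2m}(2^kR)^{2m-3}=\frac{2C}{R}.\tag{9}$$
So $v$ is well defined, locally integrable and $S_n$-invariant. It satisfies $\Box v=f$ and the integral bound in (c).

It remains to check that $dd^cv=\theta$. Since $d\theta=0$, we have $\Box\theta_{jl}=\partial_j\bar\partial_lf$. Hence the distribution $\partial_j\bar\partial_lv-\theta_{jl}$ is a harmonic function on $V$. Its value at any point equals its pairing with a radial bump function of integral $1$, centred at that point and dilated to radius $R$. Move the two derivatives onto the bump function. By (8) and (9), the pairing is $O(R^{-3})$ as $R\to\infty$, so the harmonic function vanishes.

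Thus $dd^c(|q|^2+v)=\omega\ge0$ on $V$. After a change on a null set, $|q|^2+v$ is plurisubharmonic, and hence bounded above on bounded sets. It is smooth off $D$ by elliptic regularity. ∎

## 5. Proof of the Theorem

By Propositions 2 and 4, the metrics $g_1$ and $g$ are admissible. Let $\kappa_1>0$ and $\kappa>0$ be their residues. By (3), each $g_t$ is admissible, with potential $t\varphi(q/\sqrt t)$. Since the dilations preserve $E$, equation (4) shows that the residue of $g_t$ is $t\kappa_1$. Take $t=\kappa/\kappa_1$. Proposition 1 gives $g=g_t$. ∎
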